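\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}

\title{Inhomogeneous Partition Regularity\\ without Structure Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear system $Ax=b$ over a ring $R$, with $b \neq 0$, is called
{\it partition regular} if every finite colouring of $R$ admits a solution whose
entries all have one colour. Leader and Russell, extending a theorem of Rado,
proved that this happens exactly when some solution is constant.

We give a shorter proof, valid for all rings and modules. It needs none of the
structure theory of abelian groups: the only result quoted is Zorn's lemma.
\end{abstract}

\section{Introduction}

In 1933 Rado \cite{R} determined which inhomogeneous linear systems can be
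solved inside a colour class of every finite colouring of the integers. The
question makes sense over any ring $R$. For an $m \times n$ matrix $A$ over $R$
and a non-zero $b \in R^m$, call $Ax=b$ {\it partition regular over $R$} if each
finite colouring of $R$ admits a {\it monochromatic} solution, that is, one in
which $x_1,\ldots,x_n$ receive the same colour. A {\it constant} solution, one
with $x_1=\cdots=x_n$, is monochromatic for all colourings at once. Rado's
theorem is that over $\Z$ there is no other way for a system to be partition
regular.

Bergelson, Deuber, Hindman and Lefmann \cite{BDHL} carried this over to a class
of integral domains. Byszewski and Krawczyk \cite{BK} then dealt with all
integral domains, with reduced noetherian rings, and with a single equation over
any commutative ring. They also studied the version in which the unknowns and the
entries of $b$ lie in an $R$-module $M$, so that it is $M$ that is coloured, and
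they asked whether any hypothesis on $R$ or $M$ is really needed.

Leader and Russell \cite{LR} showed that none is, and theirs is the simplest
earlier proof that we know. If there is no constant solution, they take a
subgroup $K$ of $R^m$ that contains $Ax$ for every constant $x$ and is maximal
among those that miss $b$. They then use, without proof, a standard
classification: an abelian group whose non-trivial subgroups have a non-zero
element in common is either cyclic of prime-power order or a Pr\"ufer group
$\Z_{p^\infty}$. This embeds $R^m/K$ in the circle, and the colouring comes from
cutting the circle into short enough arcs. Goswami and Jana \cite{GJ} follow the
same route for homomorphisms of abelian groups. Behind much of this work is a
colouring theorem of Straus \cite{S}, whose logical strength has been studied by
Laboska \cite{L}.

The purpose of this note is to remove the classification, and with it the
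quotient and the embedding. The idea is to apply Zorn's lemma in a different
place. Instead of a maximal subgroup of $R^m$ that misses the {\it point} $b$, we
take a maximal subgroup of $R^m \times \Q$ that misses the {\it interval}
$\{b\} \times (-1,1)$. The colouring can then be read off from the second
coordinate, and a monochromatic solution would put a point of the subgroup in the
forbidden interval.

Two ingredients are borrowed. The product colouring, and the comparison of a
solution with a constant vector, are as in \cite{LR} (see also \cite{S}). The way
in which we adjoin an element to our subgroup is the classical one from the proof
that homomorphisms into a divisible group extend -- see Baer \cite{B}. Both are
written out in full below.

Section 2 recalls the easy case $R=\Q$, purely as motivation. Section 3, which
does not depend on it, contains the whole proof for rings and for modules.

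\section{The proof over the rationals}

The following case is well known. Its colouring, by short intervals modulo $2$,
is the one used in Euclidean Ramsey theory \cite{EGMRSS}, and is essentially due
to Rado (see \cite{S}).

\begin{theorem}
A system $Ax=b$ over $\Q$ with no constant solution is not partition regular
over $\Q$.
\end{theorem}

\begin{proof}
Let $A$ have columns $c_1,\ldots,c_n$. As $b$ is not a multiple of
$s=c_1+\cdots+c_n$, some linear map $\phi:\Q^m \to \Q$ has $\phi(s)=0$ and
$\phi(b)=1$. Let $f(g) \in [0,2)$ be $\phi(g)$ reduced modulo $2$, and give
$t \in \Q$ the colour
$(\lfloor nf(c_1t) \rfloor,\ldots,\lfloor nf(c_nt) \rfloor)$. If $Ax=b$ then
$\sum_i (f(c_ix_i)-f(c_ix_1))$ is congruent modulo $2$ to $\phi(b-sx_1)=1$. But
for monochromatic $x$ this sum lies in $(-1,1)$.
\end{proof}

For other rings there may be no such $\phi$: a finite ring, for example, has no
non-zero additive map to $\Q$. However, the argument only uses the subgroup of
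all pairs $(g,h)$ with $h \equiv \phi(g)$ modulo $2$. What matters is that this
subgroup contains each $(st,0)$, has a point of bounded height above every $g$,
and misses $\{b\} \times (-1,1)$. We shall see that a subgroup with these three
properties always exists.

\section{The proof for general rings}

Here is the full theorem. The ring need not be commutative or have an identity.

\begin{theorem}[Leader and Russell \cite{LR}]\label{rings}
For any ring $R$, any $m \times n$ matrix $A$ over $R$ and any non-zero
$b \in R^m$, the system $Ax=b$ is partition regular over $R$ precisely when it
has a constant solution.
\end{theorem}

\begin{proof}
A constant solution is always monochromatic, so assume that there is none. Thus
$b \neq st$ for all $t \in R$, where $s$ is the sum of the columns
$c_1,\ldots,c_n$ of $A$.

Given an additive subgroup $L$ of $R^m \times \Q$, call $h$ a {\it height} of $g$
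if $(g,h) \in L$, and call $L$ {\it good} if $b$ has no height in $(-1,1)$. Our
assumption says that
\[
\{(st+kb,\,k) : t \in R,\ k \in \Z\}
\]
is good. By Zorn's lemma it extends to a maximal good subgroup $L$, which we now
fix. Note that $1$ is a height of $b$, and $0$ is a height of each $st$.

{\it Every $g \in R^m$ has a height.} Indeed, the integers $k$ for which $kg$ has
a height form a subgroup $d\Z$. Choose $r \in \Q$ with $d(g,r) \in L$, by
dividing a height of $dg$ by $d$ (or taking $r=0$ if $d=0$). Adjoining $(g,r)$ to
$L$ gives $b$ no new height: if $(b,h)-k(g,r) \in L$ then $b-kg$ has a height,
hence so does $kg$, so that $k \in d\Z$ and $(b,h) \in L$. By maximality,
$(g,r) \in L$.

{\it The element $0$ has a height $p>0$.} Otherwise $1$ would be the only height
of $b$, and adjoining $(0,2)$ would give a larger good subgroup, in which the
heights of $b$ are the odd integers.

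We may therefore choose a height $f(g) \in [0,p)$ for each $g$. Give $t \in R$
the colour
\[
(\lfloor nf(c_1t) \rfloor,\ldots,\lfloor nf(c_nt) \rfloor),
\]
which takes finitely many values. If $Ax=b$, then
\[
b=sx_1+\sum_{i=1}^n (c_ix_i-c_ix_1)
\quad \mbox{has the height} \quad
\sum_{i=1}^n \big(f(c_ix_i)-f(c_ix_1)\big).
\]
Were $x$ monochromatic, each term of the last sum would have absolute value less
than $1/n$, and $L$ would not be good.
\end{proof}

The colouring obtained is of the same kind as that of \cite{LR}; the saving is in
how it is reached. Indeed, the heights of $0$ form a group $q\Z$ with $q \geq 2$,
since none of them lies in $(0,2)$, and $f$ taken modulo $q$ is a character that
kills every $st$ but not $b$. One could also get such a character by quoting the
extension theorem for divisible groups, or get a colouring by quoting Straus's
theorem for the group $R^m/sR$, but either citation contains the main step of the
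proof. With the forbidden interval this step takes a few lines. There is no map
to be shown well defined, no need to consider the order of $b$ modulo $sR$, and
no parameter to be taken sufficiently large.

The multiplication of $R$ entered only through the maps $t \mapsto c_it$, and
only because they are additive. So the theorem for modules needs no further
argument.

\begin{theorem}[Leader and Russell \cite{LR}]
For any module $M$ over a ring $R$, any $m \times n$ matrix $A=(a_{ji})$ over $R$
and any non-zero $b \in M^m$, the system $Ax=b$ is partition regular over $M$
precisely when it has a constant solution.
\end{theorem}

\begin{proof}
In the proof of Theorem \ref{rings}, replace $R^m$ by $M^m$ and let $t$ range
over $M$, reading $c_it$ as $(a_{1i}t,\ldots,a_{mi}t) \in M^m$ and $st$ as
$c_1t+\cdots+c_nt$.
\end{proof}

\end{document}
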